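\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\begin{center}
{\large\sc THE INF-SUP CONSTANT OF\\[1ex] SQUARES AND RECTANGLES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

{\footnotesize\textbf{Abstract.} The inf-sup constant of the divergence on a square is shown to have the conjectured value $\sqrt{1/2-1/\pi}$. More generally, there is a number $\rho_*\in(3/5,2/3]$ such that a rectangle has this constant if and only if the ratio of its shorter side to its longer side is at least $\rho_*$. The problem is treated as a compression of a $2\times2$ multiplier whose entries satisfy the matching condition known from the theory of Toeplitz plus Hankel operators.\par}

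\vspace{5mm}

\section{Introduction}

The inf-sup constant, or LBB constant, of a bounded domain $\Omega\subset\mathbb R^2$ is
\begin{equation}\label{infsup}
\beta(\Omega):=\inf_{0\ne\varphi\in L^2_0(\Omega)}\ \sup_{0\ne u\in H^1_0(\Omega)^2}
\frac{\int_\Omega\varphi\,\dv u}{\|\varphi\|\,\|\nabla u\|},
\end{equation}
where $\|\cdot\|$ is the $L^2$-norm and $L^2_0$ consists of the functions with mean value zero. It governs the stability of the Stokes problem and the convergence of Uzawa's iteration, and it determines the best constant in Friedrichs' inequality for conjugate harmonic functions \cite{CD,Fr,HP}. Its value is known for discs, ellipses and a few other smooth domains, but the square has resisted. Horgan and Payne \cite{HP} obtained the bound $\beta^2\ge\sin^2(\pi/8)=0.1464\ldots$ for the square, see also \cite{CD}, and conjectured that $\beta^2=2/7$. This turned out to be too large. A right angle produces essential spectrum of the associated Cosserat problem, so that
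\[
\beta^2\le\sigma:=\frac12-\frac1\pi=0.18169\ldots
\]
for every rectangle \cite{Cr,CCDL}. The computations of Costabel, Crouzeix, Dauge and Lafranche \cite{CCDL} led to the conjecture that equality holds for the square, and for all rectangles whose aspect ratio exceeds a threshold near $0.6$. Approximation of the constant is studied in \cite{BCDG,Ga}, and long rectangles are treated in \cite{CO}. To our knowledge, the two bounds above are the best ones proved for the square, and equality has not been established for any rectangle.

Here we prove that $\beta^2=\sigma$ for the square. We also show that the rectangles with $\beta^2=\sigma$ are separated from the remaining ones by a single aspect ratio, which lies between $3/5$ and $2/3$.

A related reduction appears in the paper \cite{DS} of Didenko and Silbermann. They regard a pair of operators $T(a)\pm H(b)$ as a compression of the matrix with rows $(a,b)$ and $(\widetilde b,\widetilde a)$. If the matching condition
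\[
a\widetilde a=b\widetilde b
\]
holds, this matrix has rank one, and the problem reduces to two scalar operators and a computable coupling between them. The inf-sup problem on a rectangle has the same structure, with the interchange of the two frequencies in the role of the flip. In our case the two scalar operators are diagonal, and the coupling is a positive kernel of Hilbert type, to which Schur's test applies. Two of our ingredients have a history. Slip boundary conditions were used to study the Stokes problem on rectangles by Olshanskii, cf.\ \cite{CO}. Infinite systems with kernels like ours occur in the work of Mathieu and Koialovich on the biharmonic equation, cf.\ \cite{Me}.

\section{Spaces and operators}

All functions are real-valued unless stated otherwise. Let $\Omega=(0,L_1)\times(0,L_2)$ with aspect ratio $\rho:=L_2/L_1\in(0,1]$. The constant $\beta(\Omega)$ depends on $\rho$ only and is denoted by $\beta_\rho$.

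Let $V_1$ consist of the functions in $H^1(\Omega)$ that vanish for $x=0$ and $x=L_1$, and let $V_2$ consist of those that vanish for $y=0$ and $y=L_2$. These spaces and their product $V:=V_1\times V_2$ are Hilbert spaces with the norm $\|\nabla u\|$. We write $\Pi$ for the orthogonal projection of $V$ onto $H^1_0(\Omega)^2$, set $Q:=I-\Pi$, and consider the operator
\[
D:V\to L^2_0(\Omega),\qquad Du:=\dv u .
\]

Put $p_j:=\pi j/L_1$ and $q_k:=\pi k/L_2$. The functions
\begin{align*}
&\sin p_jx\,\cos q_ky\quad(j\ge1,\ k\ge0),\\
&\cos p_jx\,\sin q_ky\quad(j\ge0,\ k\ge1),\\
&\cos p_jx\,\cos q_ky\quad(j,k\ge0,\ j+k>0)
\end{align*}
form orthogonal bases of $V_1$, $V_2$ and $L^2_0(\Omega)$, respectively. After normalization we call them $e^1_{jk}$, $e^2_{jk}$ and $e_{jk}$. With $p=p_j$ and $q=q_k$,
\[
D(e^1_{jk},0)=\frac{p}{\sqrt{p^2+q^2}}\,e_{jk},\qquad
D(0,e^2_{jk})=\frac{q}{\sqrt{p^2+q^2}}\,e_{jk}.
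\]
Hence $D^*D$ multiplies the coefficients by the matrix
\begin{equation}\label{G}
G=\begin{pmatrix}a&b\\ \widetilde b&\widetilde a\end{pmatrix},\qquad
a=\frac{p^2}{p^2+q^2},\quad b=\frac{pq}{p^2+q^2},
\end{equation}
where the tilde interchanges $p$ and $q$. We have $a\widetilde a=b\widetilde b$ and $a+\widetilde a=1$. Thus $G$ is a projection of rank one, and $DD^*=I$.

Let us also fix some scalar functions. Throughout the paper $t>0$, and
\[
s:=t^2,\qquad\theta:=\pi t/2 .
\]
For integers $k,m\ge1$ set
\[
f(t,k):=\frac{4sk}{(s+k^2)^2},\qquad S_m(t):=\sum_{k=m,\,m+2,\,\dots}f(t,k),
\]
and define
\[
d_1(t):=\tanh\theta+\frac{\pi\theta}{2\cosh^2\theta},\qquad
d_2(t):=\coth\theta-\frac{\pi\theta}{2\sinh^2\theta}.
\]
The function $S_m$ increases on $(0,m]$, and $S_m(t)/t^2$ decreases on $(0,\infty)$, because every term has these properties.

\section{A method to study the inf-sup constant}

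The matching condition allows us to replace the projection $\Pi$ by the much simpler projection $Q$.

\begin{proposition}\label{p:comp}
One has $\beta_\rho^2=1-\|DQ\|^2$. If the infimum in \eqref{infsup} is attained, then the norm of $DQ$ is attained on the range of $Q$.
\end{proposition}

\begin{proof}
The supremum in \eqref{infsup} equals $\|\Pi D^*\varphi\|_V/\|\varphi\|$. Since $DD^*=I$,
\[
\|\Pi D^*\varphi\|_V^2=\|\varphi\|^2-\|QD^*\varphi\|_V^2 .
\]
This gives the formula. If $\varphi$ is a minimizer, then $u=QD^*\varphi$ is a maximizer for $DQ$.
\end{proof}

\begin{remark}
Let $\Omega$ be a square, let $(Ju)(x,y):=u(y,x)$, and let $P$ be the orthogonal projection of $V_1$ onto $H^1_0(\Omega)$. Then $\Pi=\diag(P,JPJ)$. The substitution $(u_1,u_2)\mapsto(u_1+Ju_2,\,u_1-Ju_2)/\sqrt2$ turns $\Pi G\Pi$ into
\[
\diag(PaP+PbJP,\ PaP-PbJP).
\]
This is the flip identity used in \cite[Section 3]{DS}. So $\beta_1^2$ is the bottom of the non-zero spectrum of a pair of operators of Toeplitz plus Hankel type with matching generating functions.
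\end{remark}

For $\delta,\ve\in\{1,2\}$ we introduce the quadratic form
\begin{equation}\label{Q}
\cQ^{\delta\ve}_\rho(v,w):=\sum_j\frac{d_\ve(j\rho)}{j}\,v_j^2+\sum_k\frac{d_\delta(k/\rho)}{k}\,w_k^2-2\sum_{j,k}c_{jk}v_jw_k ,
\end{equation}
where $j=\delta,\delta+2,\dots$, $k=\ve,\ve+2,\dots$, and
\[
c_{jk}:=\frac{4\rho^2jk}{(\rho^2j^2+k^2)^2}=\frac{f(j\rho,k)}{j}=\frac{f(k/\rho,j)}{k}.
\]
It is considered on the sequences with
\[
N(v,w):=\sum_jv_j^2/j+\sum_kw_k^2/k<\infty .
\]
The functions $S_1$ and $S_2$ are bounded, see Section \ref{s:est}. Therefore all sums converge absolutely, and the form is continuous with respect to $N$.

\begin{theorem}\label{t:red}
The range of $Q$ is the orthogonal sum of four subspaces, indexed by $(\delta,\ve)$. On each of them there are coordinates $(v,w)$ in which $\|\nabla u\|^2$ is equivalent to $N(v,w)$, and
\[
\pi^2\big((1-\sigma)\|\nabla u\|^2-\|\dv u\|^2\big)=\sum_{\delta,\ve}\cQ^{\delta\ve}_\rho ,
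\]
each form being evaluated on the corresponding component of $u$. In particular, $\beta_\rho^2\ge\sigma$ if and only if all four forms are non-negative.
\end{theorem}

\begin{proof}
The range of $Q$ consists of the fields in $V$ with harmonic components. Put $C_1:=\sinh$ and $C_2:=\cosh$. Expanding $u_1$ in a sine series in $x$, and $u_2$ in a sine series in $y$, we see that the harmonic elements of $V_1$ and $V_2$ have the orthogonal bases
\[
\Phi_j^\ve=\frac{\sin(p_jx)\,C_\ve(p_j(L_2/2-y))}{L_1p_j\,C_\ve'(p_jL_2/2)},\qquad
\Psi_k^\delta=\frac{\sin(q_ky)\,C_\delta(q_k(L_1/2-x))}{L_2q_k\,C_\delta'(q_kL_1/2)}
\]
with $j,k\ge1$ and $\delta,\ve\in\{1,2\}$. The derivatives $\partial_x\Phi_j^\ve$ are mutually orthogonal in $L^2$, and so are the $\partial_y\Psi_k^\delta$. With $t=j\rho$, that is $\theta=p_jL_2/2$, integration gives
\[
\|\nabla\Phi_j^\ve\|^2=\frac{C_\ve(\theta)}{\pi j\,C'_\ve(\theta)},\qquad
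\frac{\|\partial_x\Phi_j^\ve\|^2}{\|\nabla\Phi_j^\ve\|^2}=\frac12+(-1)^\ve\frac{\theta}{\sinh2\theta}.
\]
Since $1-\sigma=1/2+1/\pi$, it follows that
\[
\pi^2\big((1-\sigma)\|\nabla\Phi_j^\ve\|^2-\|\partial_x\Phi_j^\ve\|^2\big)=d_\ve(j\rho)/j .
\]
In the same way $\Psi_k^\delta$ contributes $d_\delta(k/\rho)/k$. Two integrations by parts show that
\[
\int_0^{L_2}\cos(q_ky)\,C_\ve(p_j(L_2/2-y))\,dy=\big(1+(-1)^{k+\ve}\big)\frac{p_jC'_\ve(p_jL_2/2)}{p_j^2+q_k^2},
\]
and likewise in $x$. Hence $\int_\Omega\partial_x\Phi_j^\ve\,\partial_y\Psi_k^\delta$ vanishes unless $j\equiv\delta$ and $k\equiv\ve$ modulo $2$, in which case it equals
\[
\frac{4p_jq_k}{L_1L_2(p_j^2+q_k^2)^2}=\frac{c_{jk}}{\pi^2}.
\]
The required subspaces thus consist of the fields
\[
\Big(\sum_{j\equiv\delta}v_j\Phi_j^\ve,\ \sum_{k\equiv\ve}w_k\Psi_k^\delta\Big).
\]
The last assertion follows from Proposition \ref{p:comp}.
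\end{proof}

To prove positivity we use Schur's test. For positive numbers $\lambda_j,\mu_k$ one has
\begin{equation}\label{amgm}
2v_jw_k\le\frac{\mu_k}{\lambda_j}\,v_j^2+\frac{\lambda_j}{\mu_k}\,w_k^2 .
\end{equation}
Inserting this into \eqref{Q} gives the following criterion.

\begin{proposition}\label{p:schur}
Suppose that, for all $j\equiv\delta$ and $k\equiv\ve$,
\[
\sum_kf(j\rho,k)\mu_k\le\lambda_jd_\ve(j\rho),\qquad
\sum_jf(k/\rho,j)\lambda_j\le\mu_kd_\delta(k/\rho).
\]
Then $\cQ_\rho^{\delta\ve}\ge0$. If all these inequalities are strict, then $\cQ_\rho^{\delta\ve}(v,w)>0$ for $(v,w)\ne0$.
\end{proposition}

We refer to the two families of inequalities as the rows $j$ and the rows $k$. Weights that are not specified are always equal to $1$.

\section{Mathieu series and hyperbolic functions}\label{s:est}

The function $S_2$ is, up to scaling, Mathieu's series. We need a refinement of the telescoping argument that Makai \cite{Ma} used for it. Put $A_k:=s+k(k-2)$, $Y_k:=s+k^2$ and
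\[
R_k^\pm:=\frac{s}{A_k}-\frac{2s\,(s+3k(k-2)\pm8)}{3A_kY_kY_{k-2}},\qquad k\ge2 .
\]

\begin{proposition}\label{p:tel}
If $m\ge2$, then $R_m^+\le S_m\le R_m^-$.
\end{proposition}

\begin{proof}
Write $Y=Y_k$ and $c=\pm8$. We have $A_k=Y-2k$, $A_{k+2}=Y+2k$ and $Y_{k\pm2}=Y+4\pm4k$. Expanding, we find
\[
R_k^\pm-R_{k+2}^\pm-f(t,k)=-\frac{8sk\,\Xi}{3A_kA_{k+2}Y_{k-2}Y_kY_{k+2}},
\]
where
\[
\Xi=(3c-8)Y-64k^2+4c+96k^2(k^2-1)/Y .
\]
If $c=-8$, then $\Xi<0$ because $Y\ge k^2$. If $c=8$, then
\[
16Y+96k^2(k^2-1)/Y\ge78k\sqrt{k^2-1}>64k^2
\]
for $k\ge2$, so $\Xi>0$. It remains to sum over $k=m,m+2,\dots$
\end{proof}

\begin{corollary}\label{c:S}
The following estimates hold.
\begin{enumerate}
\item $\displaystyle 1-\frac{2(s+8)}{3s(s+4)}\le S_2(t)\le\overline S_2(t):=1-\frac{2(s^2+4s+192)}{3(s+8)(s+4)^2}$.
\item $\displaystyle S_3(t)\le\overline S_3(t):=f(t,3)+\frac{s}{s+15}$.
\item $\displaystyle S_1(t)\le1+\frac1{2s}$ for all $t$, and $\displaystyle S_1(t)\ge1+\frac1{5s}$ for $t\ge3$.
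\end{enumerate}
\end{corollary}

\begin{proof}
The bounds in (i) are $R_2^+$ and $f(t,2)+R_4^-$, and (ii) follows from $S_5\le R_5^-$. After multiplication by $6s(s+1)^2(s+9)^2(s+15)(s+25)$, the inequality $f(t,1)+f(t,3)+R_5^-\le1+1/(2s)$ becomes
\[
s^6+6s^5+147s^4+s\,(25108s^2-187785s+394470)+91125\ge0 .
\]
It holds because the quadratic in parentheses has negative discriminant. Finally, for $s\ge9$,
\[
f(t,1)+R_3^+-1=\frac{s^3+9s^2+119s-81}{3(s+1)^2(s+3)(s+9)}\ge\frac{s^2}{3(s+1)^2(s+3)}\ge\frac1{5s}.\qedhere
\]
\end{proof}

\begin{proposition}\label{p:mon}
\begin{enumerate}
\item The function $t^4(1-S_2(t))$ is non-decreasing. Equivalently, $tS_2'+4S_2\le4$.
\item The function $d_2$ is increasing, concave and less than $1$. Moreover, $td_2'+4d_2\ge4$ for $t\ge9/5$, so $t^4(1-d_2(t))$ is non-increasing there.
\item The function $d_1$ first increases and then decreases. On $[3/4,\infty)$ it is decreasing and greater than $1$.
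\end{enumerate}
\end{proposition}

\begin{proof}
(i) Since $\int_0^\infty xe^{-kx}\sin tx\,dx=2kt/(s+k^2)^2$, we have
\[
S_2(t)=2t\int_0^\infty\frac{x\sin tx}{e^{2x}-1}\,dx .
\]
Integrating by parts twice, we obtain
\[
1-S_2(t)=\frac2t\int_0^\infty g(x^2)\sin tx\,dx,\qquad g(x^2):=\frac{x\cosh x-\sinh x}{\sinh^3x}.
\]
Differentiation in $t$ and one more integration by parts yield
\begin{equation}\label{sine}
\frac{d}{dt}\big(t^4(1-S_2(t))\big)=4t^2\int_0^\infty\big(g(x^2)-x^2g'(x^2)\big)\sin tx\,dx .
\end{equation}
Let $r_n>\pi n$ be the $n$th positive root of $\tan r=r$, that is, the $n$th positive zero of the Bessel function $J_{3/2}$. The product expansions of Bessel functions \cite[\S15.41]{Wa} give
\[
g(z)=\frac13\prod_{n\ge1}\frac{1+z/r_n^2}{(1+z/(\pi n)^2)^3}.
\]
Every factor is logarithmically convex for $z\ge0$, so $g$ is convex. Therefore $g(z)-zg'(z)$ is non-increasing, and it tends to zero at infinity. The sine transform of such a function is non-negative, and (i) follows from \eqref{sine}.

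(ii) Direct differentiation gives
\begin{align*}
\frac{d\,d_2}{d\theta}&=\frac{\pi\theta\coth\theta-1-\pi/2}{\sinh^2\theta},\\
\frac{d^2d_2}{d\theta^2}&=\frac{\coth\theta}{\sinh^2\theta}\Big(2+2\pi-\pi\,\frac{2\theta(\cosh2\theta+2)}{\sinh2\theta}\Big).
\end{align*}
The first expression is positive since $\theta\coth\theta\ge1$. The second is negative since $z(\cosh z+2)\ge3\sinh z$, as the power series show. Also $d_2\to1$ at infinity. Further, $4(1-d_2)\le2\pi\theta/\sinh^2\theta$, and $\pi\theta\ge1+\pi/2+2\pi$ for $t\ge9/5$. Hence $td_2'\ge4(1-d_2)$ for such $t$.

(iii) The derivative of $d_1$ has the sign of $1+\pi/2-\pi\theta\tanh\theta$. This expression decreases and is negative at $t=3/4$. Finally, $d_1\to1$ at infinity.
\end{proof}

We need the following values of elementary functions. Those of $d_2$, $d_2'$ and $d_1$ are rounded down, and those of $\overline S_2$ and $\overline S_3$ are rounded up, to three decimals.
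\[
\begin{array}{c|ccc|cc}
t&d_2&d_2'&d_1&\overline S_2&\overline S_3\\ \hline
3/5&0.108&1.923&1.414&0.188&\\
5/8&0.154&1.814&&&\\
2/3&0.227&1.653&1.423&0.225&0.089\\
3/4&0.353&1.384&1.412&0.273&0.110\\
6/7&&&1.375&&0.140\\
1&0.624&&1.309&0.417&0.183\\
7/6&0.742&&1.230&&0.236\\
4/3&0.825&&1.163&0.587&0.290\\
3/2&0.882&&1.112&0.657&0.344\\
8/5&0.908&&&0.694&\\
5/3&0.922&&1.076&0.717&0.397\\
2&0.966&&1.032&0.806&
\end{array}
\]

\begin{proposition}\label{p:rows}
\begin{enumerate}
\item $S_2(t)<\frac45d_2(t)$ for $3/4\le t\le5/3$.
\item $S_2(t)<d_2(t)$ for $t\ge3/4$.
\item $S_1(t)-\frac15f(t,1)<d_1(t)$ for $t\ge6/5$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Since $S_2/t^2$ decreases, $S_2\le0.486t^2$ on $[3/4,1]$ and $S_2\le0.417t^2$ on $[1,7/6]$. These parabolas lie below $\frac45d_2$ at the endpoints of their intervals, and hence throughout, because $d_2$ is concave. For consecutive points $t_1<t_2$ of the list $7/6$, $4/3$, $3/2$, $8/5$, $5/3$, the table gives $S_2(t_2)<\frac45d_2(t_1)$. This suffices, since both functions increase.

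(ii) On $[5/3,2]$ we have $S_2\le0.806<0.922\le d_2$. The inequality at $t=2$ extends to all $t>2$ by Proposition \ref{p:mon}(i),(ii).

(iii) By Corollary \ref{c:S}(iii), the left-hand side is at most $1+E(t)$, where
\[
E(t):=\frac1s\Big(\frac12-\frac{4s^2}{5(s+1)^2}\Big).
\]
If $t\ge2$, then $E(t)<0$ and $d_1(t)>1$. The function $E$ decreases as long as it is positive. Its values at $6/5$, $4/3$, $3/2$, $5/3$ are less than $0.154$, $0.097$, $0.052$, $0.025$. These numbers are smaller than the values of the decreasing function $d_1-1$ at $4/3$, $3/2$, $5/3$, $2$, respectively.
\end{proof}

\section{Squares and rectangles}

We begin with upper bounds. The first of them is known \cite{Cr,CCDL}, but it comes out of the same computation as the second.

\begin{proposition}\label{p:upper}
For every $\rho\in(0,1]$ one has $\beta_\rho^2\le\sigma$. If $\rho\le3/5$, then the form $\cQ^{12}_\rho$ takes negative values, so that $\beta_\rho^2<\sigma$.
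\end{proposition}

\begin{proof}
Completing squares in \eqref{Q}, we get
\[
\cQ^{12}_\rho=\sum_j\frac{(d_2-S_2)(j\rho)}{j}v_j^2+\sum_k\frac{(d_1-S_1)(k/\rho)}{k}w_k^2+\sum_{j,k}c_{jk}(v_j-w_k)^2,
\]
with $j$ odd and $k$ even. By Corollary \ref{c:S}, both $d_2-S_2$ and $d_1-S_1$ are $O(t^{-2})$ at infinity. For $0<\eta\le1/2$ take $v_1=7/4$, $v_j=(j\rho)^{-\eta}$ for $j\ge3$, and $w_k=k^{-\eta}$. With $\tau=j\rho/k$ and $j\ge3$,
\[
c_{jk}(v_j-w_k)^2\le\frac{4\eta^2}{j(j\rho)^{2\eta}}\cdot\frac{\min(\tau,1/\tau)\log^2\tau}{k}.
\]
The sum of the last factor over $k$ is bounded uniformly in $j$, so the total contribution of these terms is $O(\eta)$. By dominated convergence, $\cQ_\rho^{12}(v,w)$ tends, as $\eta\to0$, to the finite number
\begin{equation}\label{lim}
\Big(\frac{49}{16}d_2(\rho)-\frac52S_2(\rho)\Big)+\sum_{j\ge3}\frac{(d_2-S_2)(j\rho)}{j}+\sum_k\frac{(d_1-S_1)(k/\rho)}{k}.
\end{equation}
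Since $N(v,w)\to\infty$, Theorem \ref{t:red} gives $\|DQ\|^2\ge1-\sigma$, that is, $\beta_\rho^2\le\sigma$.

Now let $\rho=3/5-h$ with $h\ge0$. By concavity, $d_2(\rho)\le0.109-1.92h$. If $h\ge0.06$, the coefficient of $v_1^2$ in \eqref{Q} is negative and we are done. For $h\le0.06$ we show that \eqref{lim} is negative.

Proposition \ref{p:tel} with $m=6$ gives $S_2(3/5)>0.186$. Since $S_2/t^2$ decreases, $S_2(\rho)\ge0.186-0.62h$. So the first term of \eqref{lim} is at most $-0.131-4.3h$.

Proposition \ref{p:tel} with $m=4$ gives $1-S_2(9/5)<0.266$, and Corollary \ref{c:S}(i) gives $1-S_2(t)\le34/(39s)$ for $t\ge3$. The sum of $j^{-3}$ over odd $j\ge5$ is less than $0.015$. Using $d_2<1$ and Proposition \ref{p:mon}(i), we bound the second term by
\[
\Big(\frac{3}{5\rho}\Big)^4\Big(\frac{0.266}{3}+\frac{34}{39}\cdot\frac{25}{9}\cdot0.015\Big)\le0.126\,(1+9h).
\]

The third term is negative. Indeed, for $t\ge3$,
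\[
d_1(t)-1\le\pi^2te^{-\pi t}<\frac1{5s}\le S_1(t)-1 .
\]
Thus \eqref{lim} is less than $-0.005-3h$.
\end{proof}

Next we turn to lower bounds.

\begin{proposition}\label{p:lower}
The forms $\cQ^{22}_\rho$, $\cQ^{21}_\rho$ and $\cQ^{11}_\rho$ are positive on non-zero sequences if $3/5\le\rho\le1$. The same is true for $\cQ^{12}_\rho$ if $3/4\le\rho\le1$.
\end{proposition}

\begin{proof}
The references (i)--(iii) below are to Proposition \ref{p:rows}. For three of the forms we apply Proposition \ref{p:schur}.

For $\cQ^{22}_\rho$ take all weights equal to $1$. Every row is an instance of (ii).

For $\cQ^{21}_\rho$ take $\mu_1=4/5$. The rows $j$ follow from (iii), because $j\rho\ge6/5$. The row $k=1$ is (i) at $t=1/\rho$, and the other rows $k$ follow from (ii).

For $\cQ^{12}_\rho$ take $\lambda_1=4/5$. The row $j=1$ is (i) at $t=\rho$, the other rows $j$ follow from (ii), and the rows $k$ follow from (iii).

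For $\cQ^{11}_\rho$ take $\lambda_1=\mu_1=4/5$ and apply \eqref{amgm} to all pairs $(j,k)\ne(1,1)$. By (iii), the resulting coefficients of $v_j^2$ and $w_k^2$ with $j,k\ge3$ are positive. What remains is
\begin{equation}\label{two}
\Delta(\rho)v_1^2+\Delta(1/\rho)w_1^2-2f(\rho,1)v_1w_1,\qquad\Delta:=d_1-\tfrac54S_3 .
\end{equation}
On the intervals in question $S_3$ and $f(\rho,1)$ increase, and $d_1$ takes its minimum at an endpoint. The table therefore gives the following bounds.
\[
\begin{array}{c|ccc}
\rho&\Delta(\rho)\ge&\Delta(1/\rho)\ge&f(\rho,1)^2\le\\ \hline
{[3/5,2/3]}&1.302&0.579&0.727\\
{[2/3,3/4]}&1.274&0.682&0.850\\
{[3/4,6/7]}&1.200&0.800&0.954\\
{[6/7,1]}&1.080&0.935&1
\end{array}
\]
In each line the product of the first two numbers exceeds the third, so \eqref{two} is positive definite.
\end{proof}

\begin{theorem}\label{t:square}
If $\Omega$ is a square, or more generally a rectangle with $\rho\ge3/4$, then
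\[
\beta(\Omega)=\sqrt{\frac12-\frac1\pi}=0.42625\ldots,
\]
and the infimum in \eqref{infsup} is not attained.
\end{theorem}

\begin{proof}
Theorem \ref{t:red} and Proposition \ref{p:lower} give $\|\dv u\|^2<(1-\sigma)\|\nabla u\|^2$ for every $u\ne0$ in the range of $Q$. Now apply Propositions \ref{p:comp} and \ref{p:upper}.
\end{proof}

For $3/5<\rho<3/4$ everything depends on the single form $\cQ^{12}_\rho$. We show that it cannot lose non-negativity as $\rho$ grows.

\begin{proposition}\label{p:grow}
For finitely supported $v$ and $w$, the function $\rho\mapsto\rho^4\cQ^{12}_\rho(v,w)$ is non-decreasing on $[3/5,3/4]$.
\end{proposition}

\begin{proof}
The form $\rho\,\partial_\rho\cQ^{12}_\rho+4\cQ^{12}_\rho$ is obtained from \eqref{Q} by replacing $d_2$, $d_1$ and $c_{jk}$ by
\[
td_2'+4d_2,\qquad 4d_1-td_1',\qquad\Big(2+\frac{4k^2}{\rho^2j^2+k^2}\Big)c_{jk},
\]
respectively. The new kernel is positive, so we can again use \eqref{amgm}. Take $\lambda_1=18/25$.

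The rows $j\ge3$ read $tS_2'+4S_2\le td_2'+4d_2$ with $t=j\rho\ge9/5$. They follow from Proposition \ref{p:mon}(i),(ii).

In the rows $k$ we have $t=k/\rho\ge8/3$ and $4d_1-td_1'\ge4$. So it is enough to prove that
\begin{equation}\label{rowk}
\sum_{j\ \mathrm{odd}}\lambda_jf(t,j)\Big(2+\frac{4s}{s+j^2}\Big)\le4\qquad\text{for }s\ge7 .
\end{equation}
For $j\ge3$,
\[
\frac{4s\,f(t,j)}{s+j^2}=\frac{16s^2j}{Y_j^3}\le\frac{16s^2jY_j}{(Y_j^2-4j^2)^2}=\frac{2s^2}{A_j^2}-\frac{2s^2}{A_{j+2}^2}.
\]
Together with Corollary \ref{c:S}(iii), this bounds the sum in \eqref{rowk} by
\[
2+\frac1s-\frac{56s}{25(s+1)^2}+\frac{288s^2}{25(s+1)^3}+\frac{2s^2}{(s+3)^2}.
\]
The last expression is at most $4$ if and only if
\[
43s^5-211s^4-252s^3+1004s^2-375s-225\ge0,
\]
which is true for $s\ge7$.

It remains to check the row $j=1$, namely
\begin{equation}\label{row1}
tS_2'+4S_2\le\tfrac{18}{25}\,(td_2'+4d_2),\qquad3/5\le t\le3/4 .
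\end{equation}
The left-hand side is the sum of $f(t,k)\big(2+4k^2/(s+k^2)\big)$ over even $k$, so its quotient by $t^2$ decreases. At $t=3/5$ it is at most
\[
6S_2(t)-\frac{4s\,f(t,2)}{s+4}\le1.128-0.05<3t^2 .
\]
Thus \eqref{row1} holds if $td_2'+4d_2\ge\frac{25}{6}t^2$. By the concavity of $d_2$, for $\frac45t_0\le t\le t_0$,
\[
td_2'(t)+4d_2(t)\ge4d_2(t_0)+(5t-4t_0)\,d_2'(t_0).
\]
We use this on $[3/5,5/8]$, $[5/8,2/3]$ and $[2/3,3/4]$, with $t_0$ the right endpoint. The bound is linear in $t$, so it suffices to compare it with $\frac{25}{6}t^2$ at the endpoints. By the table, its values there are at least $(1.52,1.74)$, $(1.66,2.00)$ and $(1.87,2.44)$. The values of $\frac{25}{6}t^2$ at $3/5$, $5/8$, $2/3$, $3/4$ are at most $1.5$, $1.63$, $1.86$, $2.35$. This proves \eqref{row1}.
\end{proof}

We can now describe all rectangles for which the corners determine the inf-sup constant.

\begin{theorem}\label{t:rect}
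There is a number $\rho_*\in(3/5,2/3]$ such that
\begin{enumerate}
\item $\beta_\rho^2=1/2-1/\pi$ if $\rho_*\le\rho\le1$.
\item $\beta_\rho^2<1/2-1/\pi$ if $0<\rho<\rho_*$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{t:red} and Propositions \ref{p:upper} and \ref{p:lower}, the equality $\beta_\rho^2=\sigma$ holds exactly on the set of those $\rho$ for which $\cQ^{12}_\rho\ge0$. Non-negativity can be tested on finitely supported sequences, so this set is closed. It contains $[3/4,1]$ and does not meet $(0,3/5]$. By Proposition \ref{p:grow}, it is an interval $[\rho_*,1]$ with $\rho_*>3/5$.

It remains to show that $\cQ^{12}_{2/3}\ge0$. Apply Proposition \ref{p:schur} with $\lambda_3=5/6$. The row $j=1$ holds by the table. The row $j=3$ holds because $\overline S_2(2)=29/36$ and $d_2(2)=0.96674\ldots>29/30$. The rows $j\ge5$ follow from Proposition \ref{p:rows}(ii). In the rows $k$ we have $t=3k/2\ge3$, and
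\[
S_1(t)-\frac16f(t,3)\le1+\frac1{2s}-\frac{2s}{(s+9)^2}\le1<d_1(t).\qedhere
\]
\end{proof}

\begin{example}
Let $\Omega$ be a square, or any rectangle whose longer side is at most $3/2$ times its shorter side. By duality, every $\varphi\in L^2_0(\Omega)$ is the divergence of a field $u\in H^1_0(\Omega)^2$ with
\[
\|\nabla u\|^2\le\frac{2\pi}{\pi-2}\,\|\varphi\|^2,
\]
and this Babu\v ska--Aziz constant is the best possible. For bounded planar domains, the best constant in Friedrichs' inequality equals $\beta^{-2}-1$, see \cite{HP,CD}. Hence every holomorphic $F\in L^2(\Omega)$ with $\int_\Omega\operatorname{Re}F=0$ satisfies the sharp inequality
\[
\|\operatorname{Re}F\|^2\le\frac{\pi+2}{\pi-2}\,\|\operatorname{Im}F\|^2 .
\]
\end{example}

\begin{remark}
The bounds $3/5<\rho_*\le2/3$ agree with the computations in \cite{CCDL}. We do not obtain a closed formula for $\rho_*$, nor for $\beta_\rho$ with $\rho<\rho_*$.
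\end{remark}

\begin{thebibliography}{99}

\bibitem{BCDG} C.~Bernardi, M.~Costabel, M.~Dauge and V.~Girault, \emph{Continuity properties of the inf-sup constant for the divergence}, SIAM J. Math. Anal. \textbf{48} (2016), 1250--1271.

\bibitem{CO} E.~V. Chizhonkov and M.~A. Olshanskii, \emph{On the domain geometry dependence of the LBB condition}, M2AN Math. Model. Numer. Anal. \textbf{34} (2000), 935--951.

\bibitem{CCDL} M.~Costabel, M.~Crouzeix, M.~Dauge and Y.~Lafranche, \emph{The inf-sup constant for the divergence on corner domains}, Numer. Methods Partial Differential Equations \textbf{31} (2015), 439--458.

\bibitem{CD} M.~Costabel and M.~Dauge, \emph{On the inequalities of Babu\v ska--Aziz, Friedrichs and Horgan--Payne}, Arch. Ration. Mech. Anal. \textbf{217} (2015), 873--898.

\bibitem{Cr} M.~Crouzeix, \emph{On an operator related to the convergence of Uzawa's algorithm for the Stokes equation}, in: Computational Science for the 21st Century, Wiley, Chichester, 1997, 242--249.

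\bibitem{DS} V.~D. Didenko and B.~Silbermann, \emph{Some results on the invertibility of Toeplitz plus Hankel operators}, Ann. Acad. Sci. Fenn. Math. \textbf{39} (2014), 443--461.

\bibitem{Fr} K.~Friedrichs, \emph{On certain inequalities and characteristic value problems for analytic functions and for functions of two variables}, Trans. Amer. Math. Soc. \textbf{41} (1937), 321--364.

\bibitem{Ga} D.~Gallistl, \emph{Rayleigh--Ritz approximation of the inf-sup constant for the divergence}, Math. Comp. \textbf{88} (2019), 73--89.

\bibitem{HP} C.~O. Horgan and L.~E. Payne, \emph{On inequalities of Korn, Friedrichs and Babu\v ska--Aziz}, Arch. Rational Mech. Anal. \textbf{82} (1983), 165--179.

\bibitem{Ma} E.~Makai, \emph{On the inequality of Mathieu}, Publ. Math. Debrecen \textbf{5} (1957), 204--205.

\bibitem{Me} V.~V. Meleshko, \emph{Selected topics in the history of the two-dimensional biharmonic problem}, Appl. Mech. Rev. \textbf{56} (2003), 33--85.

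\bibitem{Wa} G.~N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, Cambridge, 1944.

\end{thebibliography}

\end{document}
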